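# Theory of the zero-bias Andreev peak in a junction with a long chain of localized states

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the mean differential conductance of an *N–Sm–S* junction in which the current flows through a chain of $n\gg1$ localized states. The strength of the disorder and the transparency of the contacts are arbitrary. The whole zero-bias peak has a universal shape: $G_{NS}(V)/G_N$ tends to $0.27$ times a theta function of $\ln(E_0/eV)/\sqrt{Dn}$, where $E_0$ is a microscopic energy and $D$ is the only parameter of the disorder that enters. At a fixed small bias, $G_{NS}$ decays with $n$ faster than $G_N$, and the difference of the decay rates is asymptotically $2\pi^2D/\ln^2(E_0/eV)$. Both results are proved for a tight-binding chain.

---

Andreev reflection [1] carries current from a normal metal (*N*) into a superconductor (*S*) at voltages below the gap. Its probability is fixed by the normal-state scattering amplitudes at the two energies $\pm eV$ [2]. Aleiner, Clarke, and Glazman [3] studied this process in a junction containing an insulating semiconductor (*Sm*). They considered resonant tunneling [4] through one or two localized states and found a zero-bias peak of height $G_{NS}(0)=0.27G_N$, where $G_N$ is the normal-state conductance (for one state, see also [5]). The peak falls off as $1/V$ for one state and as the square of a logarithm for two. They conjectured that the number $0.27$ holds for longer chains as well, and did not calculate the voltage dependence for such chains.

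For a long chain, the height of the peak can be extracted from known results. The ratios of the transmission moments are known for weak disorder [6], were argued to be universal by Pendry, MacKinnon, and Roberts [7], and for continuous disorder follow from Bougerol's local limit theorem [8]. The shape of the peak is a harder problem, because it involves rare resonances at two energies at once. The related work on delay times [9], on Andreev levels and phase conjugation in localized wires [10], and on level decorrelation [11] concerns other quantities. To our knowledge, the shape has not been found even for weak disorder. In this paper we obtain it for any strength of disorder, together with the decay rate at a fixed bias.

The physical picture is as follows. The mean conductance is dominated by rare chains that are transparent at the Fermi level. In such a chain the logarithm of the wave amplitude starts near zero at one contact, wanders through positive values, and returns to zero at the other. We will see that it performs a Brownian excursion, as the distance from the origin does for a Brownian bridge in hyperbolic space [12]. If the excursion has height $m$, the width of the resonance is of order $E_0e^{-2m}$. An electron pair can use the resonance only if this width exceeds $eV$. The shape of the peak should therefore be the distribution function of $m$. The main work is to prove that narrower resonances, and coincidences between different resonances, add nothing.

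We describe the chain by levels $\epsilon_1,\dots,\epsilon_n$, counted from the Fermi energy, and bonds $h_1,\dots,h_n$, the last of which leads to the *S* contact. All these variables are independent, and energies are measured in a fixed unit $E_0$. The levels have a common density $\rho(\epsilon)$ of bounded support and bounded variation, which is bounded away from zero near $\epsilon=0$. A box distribution of any width is an example. The bonds have any common distribution on a compact subset of $(0,\infty)$, and may be all equal.

The equation $h_j\psi_{j+1}+h_{j-1}\psi_{j-1}=(E-\epsilon_j)\psi_j$ propagates the vector $(\psi_j,h_{j-1}\psi_{j-1})$ by the matrix $g_j$. We write

$$
g_j(E)=\begin{pmatrix}(E-\epsilon_j)/h_j&-1/h_j\\ h_j&0\end{pmatrix},\qquad Y_j=g_j\cdots g_1,\quad X_j=Y_jB_l,\quad M=B_rX_n. \tag{1}
$$

The arbitrary fixed matrices $B_l,B_r\in SL(2,\mathbb R)$ describe the contacts, including any Schottky barriers. As in [3], we neglect interactions and the energy dependence of the contacts, and take $eV$ small compared with the gap. With $\omega=eV/E_0$, the mean conductances are [2,3]

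$$
G_N=\frac{e^2}{\pi\hbar}\langle|t(0)|^2\rangle,\qquad G_{NS}(V)=\frac{2e^2}{\pi\hbar}\langle R(\omega)\rangle,\qquad R(\omega)=\left|\frac{t(\omega)t^*(-\omega)}{1+r(\omega)r^*(-\omega)}\right|^2, \tag{2}
$$

where $r$ is the reflection amplitude on the *S* side.

In the basis of running waves, $M$ has rows $(\alpha,\beta)$ and $(\beta^*,\alpha^*)$, with $t=1/\alpha^*$ and $r=\beta/\alpha^*$. Label quantities at $E=\pm\omega$ by $\pm$. Then $1/R=|\alpha_+^*\alpha_-+\beta_+\beta_-^*|^2$ is the squared modulus of a diagonal element of $M_-^\dagger M_+$. Returning to real matrices, we have

$$
|t|^2=\mathcal T(M),\qquad R(\omega)=\mathcal T(M_-^TM_+),\qquad \mathcal T(X)\equiv\cosh^{-2}(\ln\|X\|). \tag{3}
$$

In particular, if $x=\ln\|M(0)\|$, then $|t(0)|^2=\cosh^{-2}x$ and $R(0)=\cosh^{-2}2x$.

Our first result is the shape of the peak. There are constants $D>0$ and $V_0>0$ such that, uniformly in $0\le V\le V_0$,

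$$
\frac{G_{NS}(V)}{G_N}-\frac{\Gamma(3/4)^2}{\pi^{3/2}}\;\Theta\!\left(\frac{\ln(E_0/eV)}{2\sqrt{Dn}}\right)\longrightarrow0\qquad(n\to\infty). \tag{4}
$$

Here $\Gamma(3/4)^2/\pi^{3/2}\approx0.27$, and

$$
\Theta(z)=\sum_{k=-\infty}^{\infty}(1-4k^2z^2)e^{-2k^2z^2}=\frac{\sqrt2\,\pi^{5/2}}{z^3}\sum_{k=1}^\infty k^2e^{-\pi^2k^2/2z^2} \tag{5}
$$

is the probability that a standard Brownian excursion stays below the height $z$ [13]. It rises from $\Theta(0)=0$ to $\Theta(\infty)=1$.

Our second result concerns a fixed bias:

$$
\lim_{V\to0}\;\ln^2\!\left(\frac{E_0}{eV}\right)\lim_{n\to\infty}\frac1n\ln\frac{G_N}{G_{NS}(V)}=2\pi^2D. \tag{6}
$$

The inner limit may be read as either the upper or the lower limit. The constant $D$, defined after Eq. (11), is the same in Eqs. (4) and (6) and does not depend on the contacts.

In the derivation, $C$ and $c$ denote positive constants independent of $n$ and $\omega$. The symbol $\langle F;\mathcal E\rangle$ is the average of $F$ times the indicator of the event $\mathcal E$. We put $\ell=\frac12\ln(1/\omega)$, and always take $\omega$ small.

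We begin with the statistics at the Fermi level. Equation (1) gives

$$
g_j(E')=g_j(E)\,[1+(E'-E)N],\qquad N=\begin{pmatrix}0&0\\-1&0\end{pmatrix}. \tag{7}
$$

It follows that $Y_k^{-1}\partial Y_k/\partial\epsilon_j$ is a fixed rotation times $z_jz_j^T$, where $z_j^T$ is the first row of $Y_{j-1}$. Consecutive vectors $z_j$ are independent, and $h_2z_3+h_1z_1=-\epsilon_2z_2$. For $\epsilon_2\neq0$ the vectors $z_1,z_2,z_3$ are therefore pairwise nonparallel, and the three derivatives are independent. Thus $Y_3$ has a density with respect to the Haar measure.

Next, choose a bond value in the support of its distribution, and a small $\epsilon\ne0$ for which $g$ is conjugate to a rotation by a rational multiple of $\pi$. Some power $g^q$, $q\geq 3$, is the unit matrix. By the implicit function theorem, the density of $Y_q$ is bounded below near the unit matrix. Since the group is connected, we obtain the following *spreading property*: for every compact subset of $SL(2,\mathbb R)$ there is a $k$ such that the density of $Y_k$ is bounded below on that subset.

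Let $v$ be a unit vector, defined up to sign, and let $dv$ be the normalized uniform measure. On continuous functions of direction, consider the operators

$$
(P_s\varphi)(v)=\big\langle\|gv\|^{-1-is}\varphi(gv)\big\rangle . \tag{8}
$$

Approximating the density of $Y_3$ in $L^1$ by continuous functions approximates $P_0^3$ in norm by operators with continuous kernels. Hence $P_0^3$ is compact. By the Krein–Rutman theorem, $P_0$ has an eigenfunction $\eta\ge0$ with an eigenvalue $\lambda>0$. The spreading property makes $\eta$ strictly positive.

Put $S_j=\ln\|Y_jv\|$, and let $v_j$ be the direction of $Y_jv$. We define a *tilted* probability, with averages $\langle\cdots\rangle_*$, by giving the first $j$ sites the weight

$$
\lambda^{-j}e^{-S_j}\eta(v_j)/\eta(v). \tag{9}
$$

In this ensemble $(v_j,S_j)$ is a Markov chain with bounded steps. The operators $Q_s=(\lambda\eta)^{-1}P_s\eta$ satisfy $Q_s^j\varphi(v)=\langle e^{-isS_j}\varphi(v_j)\rangle_*$. By the spreading property, for some $k$ and all $v$, the law of $(v_k,S_k)$ dominates $c$ times the uniform law on $\{\text{directions}\}\times[-1,1]$. This is Doeblin's condition, so $Q_0$ has a spectral gap [14]. It also gives, for real $s$,

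$$
\|Q_s^k\|\le1-c+c\,|\sin s/s| . \tag{10}
$$

For small complex $s$, the operator $Q_s$ has a simple leading eigenvalue $\zeta(s)$, analytic in $s$, with $\zeta(0)=1$. Laplace's integral for the Legendre function reads

$$
\phi_s(X)\equiv\int dv\,\|Xv\|^{-1-is}=\mathsf P_{-1/2+is/2}\big(\cosh(2\ln\|X\|)\big). \tag{11}
$$

This function is even in $s$, and $\langle\phi_s(Y_j)\rangle$ grows as $[\lambda\zeta(s)]^j$. Hence $\zeta$ is even, and it is real for real $s$. We define $D$ by $\zeta(s)=1-Ds^2/2+O(s^4)$. Equation (10) shows that $D>0$.

The tilted walk $S_j$ thus has no drift. By the invariance principle for Doeblin chains [14], $S_{\tau n}/\sqrt{Dn}$ converges to a standard Brownian motion $W_\tau$, uniformly in the initial direction. Taking $s$ imaginary, we also obtain for small real $\mu$

$$
\big\langle\|Y_jv\|^{-1-\mu}\big\rangle\le C\lambda^je^{C\mu^2j}. \tag{12}
$$

A change of energy by $E$ shifts the density $\rho$, and so changes the law of one site by at most $C|E|$ in total variation. Let $\Phi$ be a function of $g_1,\dots,g_j$ with $|\Phi|\le\|Y_jv\|^{-1-\mu}$, and let $\mu^2j$ be bounded. Expand the product measure in the changes at single sites, and apply Eq. (12) to each unchanged stretch. A term with $q$ changed sites is at most $C\lambda^j(C|E|)^q$. Summing these terms gives

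$$
|\langle\Phi\rangle_E-\langle\Phi\rangle_0|\le Cj|E|\lambda^j\qquad(j|E|\le1). \tag{13}
$$

In particular, Eq. (12) remains valid at such energies.

Now we find the distribution of the wave amplitude in the transparent chains. Let $f$ be one of the functions $\cosh^{-2}x$, $\cosh^{-3/2}x$, $\cosh^{-2}2x$, regarded as a function of $M$ or of $y=\cosh2x$. The Mehler–Fock expansion [15] is

$$
f(M)=\int_{-\infty}^\infty\frac{ds}{8}\,s\tanh\frac{\pi s}2\,\tilde f(s)\,\phi_s(M),\qquad \tilde f(s)=\int_1^\infty\!dy\,f\,\mathsf P_{-1/2+is/2}(y). \tag{14}
$$

The transforms we need are [15]

$$
\cosh^{-2p}x\ \mapsto\ \frac{2|\Gamma(p-\frac12+\frac{is}2)|^2}{\Gamma(p)^2},\qquad \cosh^{-2}2x\ \mapsto\ \frac{|\Gamma(\frac34+\frac{is}4)|^2}{\sqrt\pi}. \tag{15}
$$

They decay exponentially in $s$. Put $x_j=\ln\|X_j\|$ and $m=\max_{j\le n}x_j$. We claim that, uniformly in $0\le z\le\infty$,

$$
\big\langle f(M);\ m\le z\sqrt{Dn}\big\rangle=A\,\tilde f(0)\,\lambda^nn^{-3/2}\,[\Theta(z)+o(1)], \tag{16}
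$$

where $A>0$ does not depend on $f$.

In the proof of Eq. (16), we let $S_j$ and $v_j$ refer to $X_jv$, and take $v$ random. The tilted weight is then proportional to $\lambda^{-j}e^{-S_j}\eta(v_j)\,dv$. This is a mixture of the chains considered above, with bounded $S_0$.

Fix $0<\tau<1$ and $j=\lfloor\tau n\rfloor$. Let $\Phi$ be a bounded continuous functional of the path $x_i/\sqrt{Dn}$, $i\le j$. Insert Eq. (11) into Eq. (14) and average over the last $n-j$ sites. Up to a factor independent of $n$, $f$, and $\Phi$, the average $\langle\Phi f\rangle$ equals

$$
\lambda^n\Big\langle\Phi\int ds\;s\tanh\frac{\pi s}{2}\,\tilde f(s)\,e^{-isS_j}\,(Q_s^{n-j}b_s)(v_j)\Big\rangle_*,\qquad b_s(v)=\frac{\|B_rv\|^{-1-is}}{\eta(v)} . \tag{17}
$$

By Eq. (10), values of $s$ outside a neighborhood of zero contribute an exponentially small amount. Inside it, $Q_s^{k}b_s=\zeta(s)^k[\bar b+O(s)]+O(e^{-ck})$ with a constant $\bar b>0$. Rescaling $s$ by $\sqrt{Dn}$ leaves a Gaussian integral, with an error uniform in $S_j$ and $v_j$:

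$$
\langle\Phi f\rangle=A\tilde f(0)\lambda^nn^{-3/2}\Big[\Big\langle\Phi\;q\big(S_j/\sqrt{Dn}\big)\Big\rangle_*+o(1)\Big],\qquad q(w)=\frac{d}{dw}\,\frac{w\,e^{-w^2/2(1-\tau)}}{(1-\tau)^{3/2}} . \tag{18}
$$

It remains to express $x_j$ through the walk $S$. In orthonormal frames attached to $v$ and $v_j$, the matrix $X_j$ is triangular, with diagonal elements $e^{\pm S_j}$. Its off-diagonal element is $e^{S_j}\sum_{i\le j}O(e^{-2S_i})$. Therefore

$$
x_j\le S_j-2\min_{i\le j}S_i+\ln[C(j+1)] . \tag{19}
$$

For the opposite inequality, note that $x_j<S_j-2S_i-a$ means $e^{-S_j}<e^{-a}e^{-x_j}\|X_iv\|^{-2}$. Equation (11) at $s=-i$ gives $\int dv\,\|X_iv\|^{-2}=1$. Using the tilted weight and Eq. (12), we find

$$
\mathrm{Prob}_*(x_j<S_j-2S_i-a)\le C\lambda^{-j}e^{-a}\langle e^{-x_j}\rangle\le Ce^{-a}\qquad(i\le j). \tag{20}
$$

Take $a=3\ln n$ and sum over $i$ and $j$. With tilted probability tending to one, $x_j=S_j-2\min_{i\le j}S_i+O(\ln n)$ for all $j$.

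The rescaled path $x_j$ therefore converges, jointly with $S_j$, to $\Xi_\tau=W_\tau-2\min_{\tau'\le\tau}W_{\tau'}$. Pitman's theorem [16] states that $\Xi$ is a three-dimensional Bessel process and that, given its path up to the time $\tau$, the variable $W_\tau$ is uniform on $[-\Xi_\tau,\Xi_\tau]$. Averaging $q$ over this interval gives

$$
(1-\tau)^{-3/2}e^{-\Xi_\tau^2/2(1-\tau)}.
$$

This is the density, up to the time $\tau$, of the Bessel bridge from $0$ to $0$ relative to the Bessel process. That bridge is the standard Brownian excursion. Hence, in the ensemble weighted by $f$, the rescaled path converges to the excursion on every interval $[0,\tau]$ with $\tau<1$.

Near the other end of the chain we use $x_j\le x+\ln\|B_rg_n\cdots g_{j+1}\|$. Since $f\le Ce^{-3x/2}$, Eq. (12) gives $\langle f;x>4\ln n\rangle\le Cn^{-2}\lambda^n$, so the first term is unimportant. The matrices $g_j^T$ also have a density after three steps and the spreading property. The argument just given thus applies to $M^T$. It shows that the maximum of the second term over $j\ge\tau n$, divided by $\sqrt n$, tends to zero in weighted probability as $n\to\infty$ and then $\tau\to1$. So $m/\sqrt{Dn}$ converges in law to the maximum of the excursion. As $\Theta$ is continuous, the convergence is uniform in $z$, and Eq. (16) follows.

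Setting $z=\infty$ and using Eq. (15), we obtain the zero-bias result

$$
G_N\simeq\frac{2e^2}{\hbar}A\lambda^nn^{-3/2},\qquad \frac{G_{NS}(0)}{G_N}\to\frac{2\,\Gamma(3/4)^2/\sqrt\pi}{2\pi}=\frac{\Gamma(3/4)^2}{\pi^{3/2}} . \tag{21}
$$

This is the value conjectured in [3]. The disorder and the contacts drop out of the ratio because they enter only through $A$ and $\lambda$.

For a finite bias we need three estimates. The first says that a broad resonance does not feel the bias. By Eq. (7), $X_j(E')=X_j(E)U_j$, where $U_j$ is a product of the factors $1+(E'-E)X_i^{-1}NX_i$, $i<j$, with $X_i$ taken at the energy $E$. Hence

$$
|m(E')-m(E)|\le\max_j\ln\|U_j\|\le n|E'-E|\,e^{2m(E)} . \tag{22}
$$

Multiplying a matrix by $U\in SL(2,\mathbb R)$ changes $\ln\mathcal T$ by at most $2\ln\|U\|$. Equation (3) then gives

$$
|\ln R(\omega)-\ln R(0)|\le4n\omega\, e^{2m(0)} . \tag{23}
$$

The other two estimates use a property of polynomials. Let $p$ be a real polynomial of degree at most $d$ in a fixed number of levels, and let its norm $\|p\|$ be its largest coefficient in modulus. Since $\rho$ is bounded and has bounded support, the Remez-type inequality of [17] gives

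$$
\mathrm{Prob}(|p|\le\delta)\le C(\delta/\|p\|)^{1/d}. \tag{24}
$$

For a quadratic in one level with discriminant $\Delta$, the same probability is also at most $C\delta/\sqrt{|\Delta|}$. To see this, use $p'^2=\Delta+4p_2p$, where $p_2$ is the leading coefficient. If $8|p_2|\delta\le|\Delta|$, the set $|p|\le\delta$ is empty or has $|p'|\ge\sqrt{|\Delta|/2}$ throughout. Otherwise Eq. (24) with $d=2$ applies.

The second estimate controls the Andreev bound states, which can make the denominator in Eq. (2) small. We claim that averaging over only the last two levels gives

$$
\langle R(\omega)\rangle_{\epsilon_{n-1},\epsilon_n}\le C\big(\|X_{n-2}^+\|\,\|X_{n-2}^-\|\big)^{-3/4}. \tag{25}
$$

Let $c_\pm$ be the leading left singular vectors of $X^\pm_{n-2}$. Put $u^\pm=g_{n-1}^\pm c_\pm$, $y^\pm=B_rg_n^\pm u^\pm$, and $F=y^+\cdot y^-$. Then $\|M_-^TM_+\|\ge\|X_{n-2}^+\|\|X_{n-2}^-\||F|$. Since $R\le\min(1,4\|M_-^TM_+\|^{-2})$, it is enough to prove $\mathrm{Prob}(|F|\le\delta)\le C\delta^{3/4}$ for small $\delta$.

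The cross product $J=y^+\wedge y^-$ equals $c_+\wedge c_-+O(\omega)$, and $F^2+J^2=\|y^+\|^2\|y^-\|^2\ge c$. The event $|F|\le\delta$ is therefore empty unless $|c_+\wedge c_-|\ge c$. In that case $|J|\ge c$ for all values of the two levels.

Write $B_r\,\mathrm{diag}(1/h_n,h_n)$ as a rotation times the triangular matrix with rows $\gamma^{-1/2}(1,\sigma)$ and $(0,\gamma^{1/2})$, where $c\le\gamma\le C$. With $p=u_1^+u_1^-$, we have

$$
\gamma F=[(\sigma-\epsilon_n+\omega)u_1^+-u_2^+]\,[(\sigma-\epsilon_n-\omega)u_1^--u_2^-]+\gamma^2p .
$$

This is a quadratic in $\epsilon_n$, with discriminant

$$
\Delta=(J-2\gamma p)(J+2\gamma p),\qquad J=u^+\wedge u^-+2\omega p .
$$

The product $u^+\wedge u^-$ does not depend on $\epsilon_{n-1}$. The quantity $p$ is a product of two linear functions of $\epsilon_{n-1}$, each of norm at least $c$. At least one of them has a slope of modulus at least $c$, because $|c_+\wedge c_-|\ge c$. Each factor of $\Delta$ is thus a quadratic in $\epsilon_{n-1}$ of norm at least $c$. At every point, one of the two factors is at least $|J|\ge c$ in modulus. Equation (24) now gives $\langle|\Delta|^{-3/8}\rangle\le C$. The probability at fixed $\epsilon_{n-1}$ is at most $\min(1,C\delta|\Delta|^{-1/2})\le C\delta^{3/4}|\Delta|^{-3/8}$, which proves Eq. (25).

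The third estimate says that narrow resonances seldom occur at both energies. It plays the role of the decorrelation estimates of [11], but allows exponentially small $\omega$ and different boundary conditions at the two energies. For $k\ge6$, $k\omega\le1$, any unit vectors $c_\pm$, and any $y>0$,

$$
\mathrm{Prob}\big(\|Y_k^+c_+\|\le y,\ \|Y_k^-c_-\|\le y\big)\le C\lambda^k\,y\,(y^2/\omega)^{1/10}. \tag{26}
$$

By Eq. (12) and Markov's inequality, either condition alone has probability at most $C\lambda^ky$. We may therefore assume $y^2\le\omega$.

Write $Y_k^\pm=A_\pm Y_6^\pm$, and fix $A_\pm$ and all the bonds. Let $a_\pm$ be the leading right singular vector of $A_\pm$, and put $F_\pm=a_\pm\cdot Y_6^\pm c_\pm$. The event in Eq. (26) requires $\|A_\pm\|\ge c/y$ and $|F_\pm|\le\delta$, where $\delta=y/\min\|A_\pm\|\le Cy^2$. We will show that

$$
\mathrm{Prob}(|F_+|\le\delta,\ |F_-|\le\delta)\le C\delta\,(\delta/\omega)^{1/10}. \tag{27}
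$$

Equation (26) then follows by averaging $\delta\le y(\|A_+\|^{-1}+\|A_-\|^{-1})$ with the help of Eq. (12).

For $i=3$ or $4$, and at each energy, put $u=Y_{i-1}c_\pm$ and $w^T=a_\pm^Tg_6\cdots g_{i+1}\,\mathrm{diag}(1/h_i,h_i)$. Then

$$
F_\pm=(\pm\omega-\epsilon_i)p_\pm+r_\pm,\qquad p=w_1u_1,\qquad r=w_2u_1-w_1u_2 .
$$

If $|F_+|\le\delta$, the vector $w$ is nearly orthogonal to $((\omega-\epsilon_i)u_1-u_2,\,u_1)$. Both vectors have lengths of order one, so $|p_+|\ge cu_1^2-C\delta$. Here $u_1=\psi_i$, and $\psi_3^2+\psi_4^2\ge c$. Hence $|p_+|\ge c$ for at least one of the two choices of $i$.

For this choice we eliminate $\epsilon_i$ by forming

$$
\Pi=p_-F_+-p_+F_-=2\omega\,p_+p_-+p_-r_+-p_+r_- . \tag{28}
$$

The event in Eq. (27) forces $|\Pi|\le C\delta$. Neither $\Pi$ nor $p_+$ depends on $\epsilon_i$. Integration over $\epsilon_i$ thus bounds the contribution of this choice by $C\delta\,\mathrm{Prob}(|\Pi|\le C\delta)$.

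The polynomial $\Pi$ has degree at most ten in the other five levels. The component $u_2$ does not depend on $\epsilon_{i-1}$, and $w_2$ does not depend on $\epsilon_{i+1}$. Therefore only the first term on the right of Eq. (28) contains $\epsilon_{i-1}^2\epsilon_{i+1}^2$, and its coefficient is

$$
2\omega\prod_\pm\frac{\partial u_1^\pm}{\partial\epsilon_{i-1}}\,\frac{\partial w_1^\pm}{\partial\epsilon_{i+1}} .
$$

The four factors are linear functions of $\epsilon_{i-2}$ or $\epsilon_{i+2}$. Each has norm at least $c$, since its two coefficients are obtained from a unit vector by a bounded matrix with a bounded inverse. Thus $\|\Pi\|\ge c\omega$, whatever the vectors $a_\pm$ and $c_\pm$ are. Equation (24) now gives Eq. (27).

We can now derive Eq. (4) in the low-bias region $0<\omega\le n^{-3}$. Put $a=n^{1/4}$, and call a contribution negligible if it is $o(\lambda^nn^{-3/2})$ uniformly in $\omega$.

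In the samples with $m(0)\le\ell-a$, Eq. (23) shows that $R(\omega)/R(0)\to1$. Since $a\ll\sqrt n$, Eqs. (16) and (21) show that these samples give exactly the function in Eq. (4).

In the remaining samples, $\max_{j\le n-2}x_j>\ell-a-C$. This condition does not involve the last two levels, and by Eq. (22) it implies $m_\pm>\ell-2a$. In view of Eq. (25), it suffices to show that

$$
H=(\|M_+\|\,\|M_-\|)^{-3/4}
$$

has a negligible average over the samples with $m_\pm>\ell-2a$. There are three cases.

(i) One of the norms $\|M_\pm\|$ exceeds $n^4$. Then $H\le n^{-2}(\|M_+\|^{-1}+\|M_-\|^{-1})$, and the contribution is $O(n^{-2}\lambda^n)$.

(ii) Both heights $m_\pm$ lie in the window $(\ell-2a,\ell+a]$. We use $H\le\sum_\pm\mathcal T(M_\pm)^{3/4}$ and keep in each term only the condition at its own energy. By Eq. (13), this energy may be replaced by zero with an error $O(n^{-2}\lambda^n)$. The window has width $o(\sqrt n)$, so Eq. (16) with $f=\cosh^{-3/2}x$ makes the contribution negligible.

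(iii) Both $\|M_\pm\|\le n^4$, and at some site one of the norms, say $\|X_j^+\|$, exceeds $e^{\ell+a}$. For large $n$ this requires $j\le n-6$. Fix the first $j$ sites. At both energies, the rest of the chain must shrink the leading left singular vector of $X_j^\pm$ to a length at most $y_\pm=Cn^4/\|X_j^\pm\|$.

If $y_-\ge e^{a/2}y_+$, the condition at $+\omega$ alone has probability at most $C\lambda^{n-j}y_+\le C\lambda^{n-j}e^{-a/2}y_-$. Otherwise $y=\max y_\pm$ satisfies $y^2/\omega\le Cn^8e^{-a}$, and Eq. (26) applies. Either way the probability is at most $C\lambda^{n-j}(y_++y_-)\,n\,e^{-a/10}$. Since $\langle y_\pm\rangle\le Cn^4\lambda^j$ and $H\le1$, the sum over $j$ is at most $Cn^6e^{-a/10}\lambda^n$. This is negligible, and Eq. (4) is proved for $\omega\le n^{-3}$.

We turn to larger biases. We will show that for every $\delta>0$, all sufficiently small $\omega$, and all $n\geq2$,

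$$
\langle R(\omega)\rangle\le C_\delta\,\lambda^n\exp\!\left[-(1-\delta)\frac{\pi^2Dn}{2\ell^2}\right]. \tag{29}
$$

For $\omega\ge n^{-3}$ we have $\ell\le\frac32\ln n$. By Eqs. (21) and (29), both terms in Eq. (4) then tend to zero uniformly. Thus Eq. (29) completes the proof of Eq. (4), and it also gives one half of Eq. (6).

Fix $b>1$ and $0<\nu<\pi/b$. Choose $\kappa$ so large that $\nu b+\chi<\pi$, where $\chi=\arctan(\nu/\kappa)$. Define

$$
Z_k=\sup_{c_\pm}\Big\langle\big(\|Y_k^+c_+\|\,\|Y_k^-c_-\|\big)^{-\theta}\Big\rangle,\qquad\theta=\frac12+\frac{\kappa}{2\ell}. \tag{30}
$$

Independence of the sites gives $Z_{k+k'}\le Z_kZ_{k'}$. For small $\omega$ we have $\theta\le3/4$, so Eq. (25) gives $\langle R\rangle\le CZ_{n-2}$. We estimate $Z_k$ for $k=\lfloor\tau\ell^2/D\rfloor$, with $\tau$ fixed and $\omega\to0$. Call a sample regular if neither of the walks $\ln\|Y_j^\pm c_\pm\|$, $j\le k$, ever falls by more than $b\ell$ below an earlier value.

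By the Cauchy–Schwarz inequality, the contribution of the regular samples is at most the geometric mean of two one-energy averages. Equation (13) moves each of them to $E=0$ with an error $o(\lambda^k)$. Each is then at most $C\lambda^k$ times the tilted average of $e^{-\kappa S_k/\ell}$ over the walks with no fall greater than $b\ell$. The invariance principle, with uniform integrability supplied by Eq. (12), bounds the upper limit of this average by

$$
\Big\langle e^{-\kappa W_\tau};\ \overline W_{\tau'}-W_{\tau'}\le b\ \text{ for all }\tau'\le\tau\Big\rangle\le Ce^{-\nu^2\tau/2}. \tag{31}
$$

Here $\overline W$ is the running maximum, and $C$ does not depend on $\tau$. To verify Eq. (31), note that by Itô's formula

$$
e^{\nu^2\tau/2-\kappa\overline W_\tau}\sin[\nu(\overline W_\tau-W_\tau)+\chi]
$$

is a martingale. Stop it when $\overline W-W$ reaches $b$. Until then the sine is bounded below by a positive constant, and $e^{-\kappa W}\le e^{\kappa b}e^{-\kappa\overline W}$.

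An irregular sample contains a segment on which one of the walks, say the one at $+\omega$, falls by more than $b\ell$. Let this segment have $k'$ sites; for small $\omega$, necessarily $k'\ge6$. Let $y_\pm$ be the factors by which the two vectors are stretched on it, so that $y_+<e^{-b\ell}$. Put $y=\max y_\pm$ and $\mu=(b-1)/10$.

If $y_+$ and $y_-$ differ by a factor greater than $e^{\mu\ell}$, then $(y_+y_-)^{-1/2}\le e^{-\mu\ell/2}(y_+^{-1}+y_-^{-1})$, and we use Eq. (12). Otherwise $y\le e^{-(b-\mu)\ell}$ and $(y_+y_-)^{-1/2}\le e^{\mu\ell/2}/y$, and we sum Eq. (26) over dyadic ranges of $y$. Together these give

$$
\big\langle(y_+y_-)^{-1/2};\ y_+<e^{-b\ell}\big\rangle\le C\lambda^{k'}\big[e^{-\mu\ell/2}+e^{\mu\ell/2-(b-1-\mu)\ell/5}\big]\le C\lambda^{k'}e^{-c\ell}. \tag{32}
$$

The parts of the chain before and after the segment are bounded by Eq. (12) and the Cauchy–Schwarz inequality. Summing over segments, we find that the irregular samples contribute at most $Ck^2e^{-c\ell}\lambda^k$ if $\theta$ is replaced by $1/2$. The unrestricted average with the exponent $2\theta-1/2$ is $O(\lambda^k)$, again by Eq. (12). One more use of the Cauchy–Schwarz inequality shows that the irregular samples contribute $o(\lambda^k)$ to Eq. (30).

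We have found that $\limsup_{\omega\to0}\lambda^{-k}Z_k\le Ce^{-\nu^2\tau/2}$. Choose $b$ close to $1$, then $\nu$ close to $\pi$, and then $\tau$ large. For small $\omega$ this gives $Z_k\le\lambda^ke^{-(1-\delta)\pi^2\tau/2}$. Dividing the chain into blocks of length $k$, and using Eq. (12) for the remainder, we arrive at Eq. (29).

For the other half of Eq. (6), we construct enough samples whose height at $E=0$ stays below $\ell$. Fix a small $\delta>0$. Divide the chain into cycles of equal length, each beginning and ending with $\|X_j\|\le\max(2,\|B_l\|)$.

During the first $k=\lceil\ell^4\rceil$ steps of a cycle, we require that $S_j$, counted from the start of the cycle, remain in the interval $(-\delta\ell,(1-5\delta)\ell)$. Its probability follows from the usual small-deviation argument [18]. Consider a Brownian motion in an interval of length $d=1-4\delta$, started anywhere in a fixed inner subinterval containing the origin. It survives for a time $\tau\ge1$ and ends in that subinterval with probability at least $ce^{-\pi^2\tau/2d^2}$. Apply the invariance principle to consecutive blocks of $\lfloor\tau\ell^2/D\rfloor$ steps, with $\tau$ large. The tilted probability of our requirement is then at least

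$$
\exp\left[-(1+o(1))\frac{\pi^2Dk}{2d^2\ell^2}\right].
$$

By Eq. (9), the true probability is at least $c\lambda^ke^{-\delta\ell}$ times the tilted one. By Eq. (19), $x_j\le(1-3\delta)\ell+O(\ln\ell)$ during this stage.

The spreading property allows us to close the cycle. A fixed number of steps reduces $\|X\|$ to at most $\max(\|X\|/2,2)$, with probability at least $c$. It is enough that their product be close to the matrix that compresses the leading left singular vector of $X$ by the factor $\min(\|X\|,4)$. We repeat this $\lceil2\ell\rceil$ times, at a cost $e^{-C\ell}$. Factors $e^{-O(\ell)}$ are unimportant, because the exponent displayed above is of order $\ell^2$.

All samples so constructed, including a last incomplete cycle, have $m(0)\le(1-2\delta)\ell$ and $R(0)\ge ce^{-4\ell}$. Equation (23) gives $R(\omega)\ge R(0)\exp(-4n\omega^{2\delta})$. Consequently

$$
\liminf_{n\to\infty}\frac1n\ln\frac{\langle R(\omega)\rangle}{\lambda^n}\ge-(1+o(1))\frac{\pi^2D}{2(1-4\delta)^2\ell^2}-4\omega^{2\delta}, \tag{33}
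$$

where $o(1)$ refers to $\omega\to0$. The last term is small compared with $\ell^{-2}$, and $\delta$ is arbitrary. Equations (21), (29), and (33) prove Eq. (6).

Result (6) has a simple meaning. To pass a pair, the chain must keep the logarithm of the wave amplitude between $0$ and $\ell$ along its whole length. The extra decay rate $\pi^2D/2\ell^2$ is the lowest eigenvalue of diffusion in an interval of this size. The same exponent appears in the tail of Eq. (5), although Eq. (4) alone does not control that tail. The scale $\ell$ is the counterpart of the logarithmic Mott scale in the correlations of localized wave functions [19]. In the white-noise limit described by the Fokker–Planck equation of [6], one has $Dn=L/\xi$, where $L$ is the length of the wire and $\langle\ln|t|^2\rangle=-2L/\xi$.

Since $\Theta(z)=1/2$ at $z\approx1.22$, the peak falls to half its height at a voltage $V_{1/2}$ with

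$$
\ln(E_0/eV_{1/2})\simeq2.45\sqrt{Dn}. \tag{34}
$$

The widths found in [3] for one and two states are exponentially small in the length of the barrier. In a long chain, the exponent grows only as the square root of the length. The resonances that carry the mean current are thus much broader than those of typical states in the middle of the chain.

In conclusion, we have found the full shape of the zero-bias Andreev peak for a long chain of localized states, Eq. (4), and the decay rate of the conductance at a fixed small bias, Eq. (6). Both depend on the disorder through the single constant $D$ and are independent of the contacts. The results concern the mean conductance of a single-channel chain as $n\to\infty$, which is the quantity measured in a junction containing sufficiently many independent chains in parallel. Chains of a fixed number $n>2$ of states, and wires with several coupled channels, are not covered.

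---

[1] A. F. Andreev, Sov. Phys. JETP **19**, 1228 (1964).

[2] C. W. J. Beenakker, Phys. Rev. B **46**, 12841 (1992); Rev. Mod. Phys. **69**, 731 (1997).

[3] I. L. Aleiner, P. Clarke, and L. I. Glazman, Phys. Rev. B **53**, R7630 (1996), arXiv:cond-mat/9601099.

[4] I. M. Lifshitz and V. Ya. Kirpichenkov, Sov. Phys. JETP **50**, 499 (1979); A. I. Larkin and K. A. Matveev, *ibid.* **66**, 580 (1987).

[5] A. V. Dyomin, V. A. Khlus, and L. P. Chernyakova, Fiz. Nizk. Temp. **21**, 531 (1995).

[6] A. A. Abrikosov, Solid State Commun. **37**, 997 (1981); V. I. Mel'nikov, Sov. Phys. Solid State **23**, 444 (1981).

[7] J. B. Pendry, A. MacKinnon, and P. J. Roberts, Proc. R. Soc. London A **437**, 67 (1992); J. B. Pendry, Adv. Phys. **43**, 461 (1994).

[8] P. Bougerol, Ann. Sci. École Norm. Sup. **14**, 403 (1981); for an extension, see C. Kogler, arXiv:2211.11128. The use of the operators (8) together with the expansion (14) follows Bougerol's method.

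[9] C. Texier and A. Comtet, Phys. Rev. Lett. **82**, 4220 (1999); C. J. Bolton-Heaton, C. J. Lambert, V. I. Fal'ko, V. Prigodin, and A. J. Epstein, arXiv:cond-mat/9902335.

[10] M. Titov, N. A. Mortensen, H. Schomerus, and C. W. J. Beenakker, Phys. Rev. B **64**, 134206 (2001); K. J. H. van Bemmel, M. Titov, and C. W. J. Beenakker, *ibid.* **65**, 174203 (2002).

[11] F. Klopp, arXiv:1004.1261; C. Shirley, arXiv:1311.6036.

[12] P. Bougerol and T. Jeulin, Probab. Theory Relat. Fields **115**, 95 (1999); **124**, 517 (2002). These papers obtain the excursion limit, and the relation of the radial distance to Pitman's transform, for isotropic motion.

[13] K. L. Chung, Ark. Mat. **14**, 155 (1976); D. P. Kennedy, J. Appl. Probab. **13**, 371 (1976).

[14] S. P. Meyn and R. L. Tweedie, *Markov Chains and Stochastic Stability* (Springer, London, 1993), Chaps. 16 and 17.

[15] A. Erdélyi *et al.*, *Higher Transcendental Functions*, Vol. 1, Chap. 3, and *Tables of Integral Transforms*, Vol. 2 (McGraw-Hill, New York, 1953–1954).

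[16] J. W. Pitman, Adv. Appl. Probab. **7**, 511 (1975); L. C. G. Rogers and J. W. Pitman, Ann. Probab. **9**, 573 (1981).

[17] Yu. A. Brudnyi and M. I. Ganzburg, Math. USSR Izv. **7**, 345 (1973).

[18] A. A. Mogul'skii, Theory Probab. Appl. **19**, 726 (1975).

[19] L. P. Gor'kov, O. N. Dorokhov, and F. V. Prigara, Sov. Phys. JETP **58**, 852 (1983); D. A. Ivanov, P. M. Ostrovsky, and M. A. Skvortsov, arXiv:0901.1914.
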